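\documentclass[onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,amsfonts,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{The capacity of binary locally repairable codes and the optimality of disjoint repair groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most sharp bounds for binary locally repairable codes (LRCs) assume that lost symbols are repaired by parity checks with pairwise disjoint supports. In a general LRC the repair sets may overlap and the repair functions may be nonlinear.

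We show that this extra freedom does not help against random noise. We determine the capacity of binary LRCs with locality $r$ on every binary-input memoryless symmetric channel, which closes the gap left by Mazumdar for the binary symmetric channel. On that channel we find the logarithm of the largest code size to within $O(\log n)$, and prove that an optimal code has all but $O(\log n)$ coordinates in disjoint parity groups. For worst-case errors, we determine the list-decoding capacity for every error fraction up to $r/(10(r+1)^2)$, and we extend the sphere-packing bound for disjoint repair groups to all long binary LRCs of fixed distance.

\medskip
\noindent{\it Keywords and phrases\/}: Locally repairable codes, channel capacity, disjoint repair groups, sphere-packing bound, list decoding.
\end{abstract}

\section{Introduction}\label{secintro}

A storage system should be able to rebuild a failed node by contacting only a few others. A code has locality $r$ if each of its coordinates is a function of at most $r$ other coordinates \cite{GHSY}. The rate of such a locally repairable code (LRC) is at most $r/(r+1)$. The basic problem is to find how much more rate must be given up to protect against errors as well.

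Over large fields, the main tool is the Singleton-like bound of Gopalan et al.\ \cite{GHSY}. For a fixed alphabet, Cadambe and Mazumdar \cite{CM} gave a shortening bound that applies to every LRC. Sharper binary bounds were obtained under structural assumptions. Following Goparaju and Calderbank \cite{GC}, Wang, Zhang and Lin \cite{WZL} showed that a binary linear LRC $\cC$ of length $n=(r+1)l$ and distance $d$ with disjoint repair groups satisfies
\begin{equation}\label{sp}
|\cC|\le \frac{2^{rl}}{N_l},\qquad N_l=\sum_{i_1+\cdots+i_l\le\lfloor (d-1)/4\rfloor}\ \prod_{j=1}^{l}\binom{r+1}{2i_j}.
\end{equation}
Ma and Ge \cite{MG} strengthened (\ref{sp}) when $4\mid d$, attained it for many lengths when $d=6$, and asked for matching constructions for general $d$. Bounds for distance proportional to $n$ appear in \cite{TBF,ABHMT,Roth}. In particular, Roth \cite{Roth} derived the asymptotic form of the sphere-packing bound, together with a weaker version for linear repair with intersecting groups. These works raise two questions. Do such bounds give the true cost of locality? And is anything lost by assuming linear repair and disjoint groups?

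The same questions arise for random errors \cite{MCW}. Let $h$ be the binary entropy function. Mazumdar \cite{Maz} found the capacity of LRCs on the erasure channel. For the binary symmetric channel ${\rm BSC}(p)$ he placed it between
\begin{equation}\label{maz}
1-h(p)-\frac{1}{r+1}\Big(1-h\Big(\frac{1-(1-2p)^{r+1}}{2}\Big)\Big)
\quad\text{and}\quad
1-h(p)-\frac{(1-h(p))^{r+1}}{r+1}.
\end{equation}
For linear codes, Gallager's syndrome argument \cite{Gal} shows that the first value is correct. That argument does not apply to nonlinear repair functions, and to our knowledge the general case has remained open.

We prove the following results for arbitrary binary LRCs.
\begin{enumerate}
\item The capacity on ${\rm BSC}(p)$ is the first value in (\ref{maz}), for all $p$ and $r$. We give the exact capacity on every binary-input memoryless symmetric channel (Theorems \ref{thmcap} and \ref{thmcon}).
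\item On ${\rm BSC}(p)$, we determine the logarithm of the largest code size up to $O(\log n)$. Every coordinate outside a family of disjoint parity groups lowers the upper bound by a fixed amount (Theorem \ref{thmsecond} and Corollary \ref{corstruct}).
\item For error fractions up to $r/(10(r+1)^2)$, the asymptotic form of (\ref{sp}) is exactly the list-decoding capacity (Theorems \ref{thmlist} and \ref{thmcon}). For small relative distance this improves on the Cadambe--Mazumdar bound.
\item For fixed $r,d$ and large $n$, the bound (\ref{sp}) holds without either assumption (Theorem \ref{thmfixed}).
\end{enumerate}
We do not construct codes meeting (\ref{sp}) for every fixed $d$, and that problem from \cite{MG} remains open.

The main step is Lemma \ref{lemsoft}. It replaces an arbitrary repair equation by a bounded real-valued check whose mean under noise is exactly that of a parity check. It rests on the standard formula for inverting the Boolean noise operator (see \cite{OD} for background). The greedy ordering of repair sets goes back to \cite{GHSY}, the idea of freezing shared coordinates comes from \cite{WZL,Roth}, and the threshold arguments follow \cite{PPV}.

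Section \ref{secpre} contains definitions and a decomposition lemma. The upper bounds are proved in Section \ref{secup}, and the matching constructions are given in Section \ref{seccon}. Section \ref{secend} lists open problems.

\section{Preliminaries}\label{secpre}

We use the following conventions.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. The locality $r\ge1$ is fixed and $n=(r+1)l$. The asymptotic results extend to other lengths by adding at most $r$ constant coordinates.
\item Binary words lie in $\{\pm1\}^n$, and $xz$ is the coordinatewise product. For a real vector $v$ and a set $A$, put $v_A=\prod_{i\in A}v_i$. Restriction to $A$ is written $v|_A$.
\item $d(x,y)$ is the Hamming distance and $B(x,t)$ is the ball of radius $t$ about $x$.
\item $\cE=\{x\in\{\pm1\}^{r+1}:x_1\cdots x_{r+1}=1\}$ is the single parity check code.
\item $\varphi(\theta)=1-h(\frac{1-\theta}2)=\frac{1+\theta}2\log(1+\theta)+\frac{1-\theta}2\log(1-\theta)$. This function is increasing on $[0,1]$.
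\end{itemize}

\begin{definition}
A nonempty set $\cC\subseteq\{\pm1\}^n$ is a binary LRC with locality $r$ if for each $i\in[n]$ there are a set $R_i\subseteq[n]\setminus\{i\}$ with $|R_i|\le r$ and a function $f_i:\{\pm1\}^{R_i}\to\{\pm1\}$ such that $x_i=f_i(x|_{R_i})$ for all $x\in\cC$. We fix these data and write $S_i=R_i\cup\{i\}$.
\end{definition}

Up to the order of coordinates, the linear LRCs with disjoint repair groups are the linear subcodes of $\cE^l$.

A binary-input memoryless symmetric (BMS) channel is equivalent to the following one \cite{RU}. A reliability $\Theta\in[0,1]$ is drawn independently of the input $x$. Then a sign $Z$ is drawn with $\E[Z\mid\Theta]=\Theta$, and the output is $(\Theta,xZ)$. The Shannon capacity is $C=\E\varphi(\Theta)$, and ${\rm BSC}(p)$ is the case $\Theta=1-2p$. With independent copies $\Theta_i$ of $\Theta$, define
\begin{equation}\label{cr}
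\gamma=\E\varphi(\Theta_1\cdots\Theta_{r+1}),\qquad C_r=C-\frac{\gamma}{r+1}.
\end{equation}
Error probabilities are averages over a uniformly chosen codeword.

\begin{definition}
A chain is a sequence of coordinates $i_1,\dots,i_m$ with $i_j\notin S_{i_1}\cup\dots\cup S_{i_{j-1}}$ for every $j$. The sets $S_{i_j}$ are its supports.
\end{definition}

Every subsequence of a chain is a chain. The supports of a longest chain cover $[n]$, so such a chain has at least $l$ terms. Fix a longest chain. The connected components of the hypergraph formed by its supports partition $[n]$, and we call them blocks.

\begin{lemma}\label{lemblocks}
Let $K$ be a block containing $m_K$ terms of the chain. Then one of the following holds.
\begin{itemize}
\item[(1)] $m_K=1$, $|K|=r+1$, and $x_K$ is the same for all $x\in\cC$.
\item[(2)] $|K|\le(r+\frac12)m_K$.
\item[(3)] $m_K=1$, $|K|=r+1$, $x_K$ takes both values on $\cC$, and $\cC|_K$ has at most $2^r-1$ words.
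\end{itemize}
\end{lemma}

\begin{proof}
Connectivity gives $|K|\le rm_K+1$. Thus (2) holds unless $m_K=1$ and $|K|=r+1$, which we now assume.

Suppose that $S_i\ne K$ for some $i\in K$. Since $|S_i|\le|K|$, there is $i'\in K\setminus S_i$. Delete the term belonging to $K$ from the chain, and append $i$ and then $i'$. No other support meets $K$, so this is a longer chain, a contradiction.

Hence $S_i=K$ for all $i\in K$, and $\cC|_K$ is an independent set in the $(r+1)$-cube. The cube is connected, regular and bipartite. Its only independent sets of size at least $2^r$ are therefore the two parity classes, and (1) or (3) follows.
\end{proof}

We call the blocks of type (1) \emph{parity groups}. Let $U$ be the union of the other blocks, and put $b(\cC)=|U|$.

\section{Upper bounds for arbitrary binary LRCs}\label{secup}

Write $f_i(y)=\sum_{A\subseteq R_i}\hat f_i(A)y_A$. Given $\theta\in[0,1]^n$, define the \emph{soft check} at coordinate $i$ by
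$$\sigma_i(y)=y_i\sum_{A\subseteq R_i}\hat f_i(A)\,\theta_{R_i\setminus A}\,y_A.$$

\begin{lemma}\label{lemsoft}
Let $Z_1,\dots,Z_n$ be independent signs with $\E Z_j=\theta_j$.
\begin{itemize}
\item[(a)] $|\sigma_i(y)|\le1$ for all $y$. If every $\theta_j$ equals $1-2p$, where $0<p<\frac12$, and $f_i$ is not one of the functions $\pm y_{R_i}$, then $|\sigma_i(y)|\le1-2p^r$.
\item[(b)] $\E\sigma_i(xZ)=\theta_{S_i}$ for every $x\in\cC$.
\item[(c)] Let $i_1,\dots,i_m$ be a chain, and let $\lambda_j$ be numbers with $|\lambda_j\sigma_{i_j}|\le1$ everywhere. Then
$$Q(y)=2^{-n}\prod_{j=1}^m\big(1+\lambda_j\sigma_{i_j}(y)\big)$$
is a probability distribution on $\{\pm1\}^n$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g(y)=y_{R_i}f_i(y)=\sum_A\hat f_i(A)y_{R_i\setminus A}$ takes values in $\{\pm1\}$. Comparing coefficients gives
$$\sigma_i(y)=y_{S_i}\,\E g(yZ),$$
so $|\sigma_i|\le1$. Under the additional hypothesis of (a), $g$ is not constant, and $g(yZ)$ takes each sign with probability at least $p^r$. This proves (a).

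For $x\in\cC$ we have
$$\E\sigma_i(xZ)=\theta_ix_i\sum_A\hat f_i(A)\theta_{R_i\setminus A}\theta_Ax_A=\theta_{S_i}\,x_if_i(x|_{R_i})=\theta_{S_i},$$
which is (b).

In (c), $Q$ is nonnegative. The variable $y_{i_m}$ occurs only in the last factor, and $\sigma_{i_m}$ is odd in this variable. Averaging over $y_{i_m}$ therefore removes the last factor. By induction the product has average $1$.
\end{proof}

We shall also use the following inequality. If a random variable $T\in[-1,1]$ has mean $\lambda\ge0$, then
\begin{equation}\label{chord}
\E\log(1+\lambda T)\ge\varphi(\lambda).
\end{equation}
For $\lambda<1$ this holds because the concave function $t\mapsto\log(1+\lambda t)$ lies above its chord on $[-1,1]$. For $\lambda=1$ we have $T=1$ almost surely.

\subsection{Random errors}

\begin{theorem}\label{thmcap}
On a BMS channel, a binary LRC $\cC$ with locality $r$ and error probability at most $\varepsilon$ satisfies
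$$(1-\varepsilon)\log|\cC|\le nC_r+1.$$
\end{theorem}

\begin{proof}
Take a chain $i_1,\dots,i_l$ and condition on the vector $\theta$ of reliabilities. The channel law is then
$$W(y\mid x)=2^{-n}\prod_i(1+\theta_ix_iy_i).$$
Form $Q$ as in Lemma \ref{lemsoft}(c), with $\lambda_j=\theta_{S_{i_j}}$. By Lemma \ref{lemsoft}(a),(b) and (\ref{chord}), every $x\in\cC$ satisfies
$$D\big(W(\cdot\mid x)\,\|\,Q\big)=\sum_{i=1}^n\varphi(\theta_i)-\sum_{j=1}^l\E\log\big(1+\lambda_j\sigma_{i_j}(xZ)\big)\le\sum_{i=1}^n\varphi(\theta_i)-\sum_{j=1}^l\varphi(\lambda_j).$$
For any input distribution on $\cC$, the mutual information is at most the average of these divergences. Now average over the reliabilities. Since $|S_{i_j}|\le r+1$, we have $\E\varphi(\lambda_j)\ge\gamma$. The mutual information between input and output is thus at most $nC-l\gamma=nC_r$. Fano's inequality completes the proof.
\end{proof}

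For ${\rm BSC}(p)$ we can be more precise. Put $\theta=1-2p$, let the $Z_i$ be independent signs of mean $\theta$, and define
$$J=\sum_{i=1}^{r+1}\log(1+\theta Z_i)-\log(1+\theta^{r+1}Z_1\cdots Z_{r+1}),\qquad V_r=\frac{{\rm Var}(J)}{r+1}.$$
Then $\E J=(r+1)C_r$, and $V_r>0$ for $0<p<\frac12$. Let $z_\varepsilon$ be the number that a standard normal variable exceeds with probability $\varepsilon$.

\begin{theorem}\label{thmsecond}
Fix $0<p<\frac12$ and $0<\varepsilon<1$. There is $c=c(p,r)>0$ such that every binary LRC $\cC$ with locality $r$ and error probability at most $\varepsilon$ on ${\rm BSC}(p)$ satisfies
$$\log|\cC|\le nC_r-z_\varepsilon\sqrt{nV_r}-c\,b(\cC)+O(\log n).$$
The implied constant depends only on $p$, $r$ and $\varepsilon$.
\end{theorem}

\begin{proof}
Write $b=b(\cC)$ and assume that $n$ is large. We build an output distribution $Q$ as a product of a distribution on the parity groups and a distribution on $U$. For a transmitted codeword $x$, the variable $\iota=\log\big(W(xZ\mid x)/Q(xZ)\big)$ then splits as $\iota_0+\iota_U$.

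{\bf Step 1: the parity groups.}
On a parity group $K$ use the distribution $2^{-r-1}(1+\theta^{r+1}x_Ky_K)$, which does not depend on $x\in\cC$. Then $\iota_0$ is a sum of $(n-b)/(r+1)$ independent copies of $J$. For any fixed $c>0$ there is a constant $A$ such that
\begin{equation}\label{good}
\Pr\big[\iota_0\le(n-b)C_r-z_\varepsilon\sqrt{nV_r}+cb+A\big]\ge\varepsilon+\frac2{\sqrt n}.
\end{equation}
For $b\le n/2$ this follows from the Berry--Esseen theorem and the estimate $\sqrt n-\sqrt{n-b}\le b/\sqrt n$. For $b>n/2$ it follows from Chebyshev's inequality.

{\bf Step 2: the other blocks.}
Some coordinates may lie in many supports, so the soft checks need not concentrate. We deal with these coordinates first. Put
$$\lambda'=\frac{\theta^{r+1}}{1-2p^r},\qquad 4c=\min\Big\{\frac{\gamma}{r+1/2},\frac{\varphi(\lambda')}{r+1}\Big\}-\frac{\gamma}{r+1},\qquad\Delta=\frac{2(r+1)}c.$$
We have $\theta^{r+1}<\lambda'\le\theta$, so $c>0$. Let $H$ be the set of coordinates lying in more than $\Delta$ supports of the chain. It meets only blocks of type (2), and $|H|\le(r+1)b/\Delta=cb/2$.

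For $u\in\{\pm1\}^H$, consider the terms of the chain that lie in $U\setminus H$. Substitute $u$ for the arguments in $H$ of their repair functions. The new repair equations hold for all codewords with $x|_H=u$, and the terms still form a chain. To each such term $i$ attach a function $T_i$ and a number $\lambda_i$.
\begin{itemize}
\item In a block of type (2), $T_i$ is the soft check of the new repair function, and $\lambda_i=\theta^{|S_i\setminus H|}$.
\item In a block of type (3), $T_i=\sigma_i/(1-2p^r)$ and $\lambda_i=\lambda'$.
\end{itemize}
In type (3) the repair function is not $\pm y_{R_i}$, since $x_K$ is not constant. So in both cases Lemma \ref{lemsoft} gives $|T_i|\le1$, and $\E T_i(xZ)=\lambda_i\in[\theta^{r+1},\theta]$ when $x|_H=u$. It also shows that
$$Q_u=2^{-b}\prod_i(1+\lambda_iT_i)$$
is a distribution on $\{\pm1\}^U$. On $U$ we use the mixture $2^{-|H|}\sum_uQ_u$.

Let $u=x|_H$, and let $\iota_u$ be the log-likelihood ratio on $U$ with respect to $Q_u$. Then $\iota_U\le\iota_u+|H|$. At most $|H|$ terms were discarded, so (\ref{chord}) and Lemma \ref{lemblocks} give
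$$\E\iota_u+|H|\le(C_r-4c)b+(\gamma+1)|H|\le(C_r-3c)b.$$
Every coordinate occurs in at most $\Delta$ of the functions $T_i$. Changing one sign $Z_j$ therefore changes $\iota_u$ by at most $(\Delta+1)\log\frac{1+\theta}{1-\theta}$. By the bounded differences inequality \cite{McD}, with probability at least $1-1/n$,
\begin{equation}\label{bad}
\iota_U\le(C_r-3c)b+O\big(\sqrt{b\log n}\big)\le(C_r-2c)b+O(\log n).
\end{equation}

{\bf Step 3: the size of the code.}
By (\ref{good}) and (\ref{bad}), there is a threshold
$$\tau=nC_r-z_\varepsilon\sqrt{nV_r}-cb+O(\log n)$$
such that $\Pr[\iota>\tau]\le1-\varepsilon-1/\sqrt n$ for every codeword. Let $D_x$, $x\in\cC$, be the decoding regions. Since $W(y\mid x)\le2^\tau Q(y)$ whenever $\iota\le\tau$, we get
$$1-\varepsilon\le\frac1{|\cC|}\sum_{x\in\cC}W(D_x\mid x)\le1-\varepsilon-\frac1{\sqrt n}+\frac{2^\tau}{|\cC|}\sum_{x\in\cC}Q(D_x).$$
The last sum is at most $1$, and hence $|\cC|\le2^\tau\sqrt n$.
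\end{proof}

\subsection{Worst-case errors}

For $0<\rho<\frac12$ put
$$\beta(s)=(1+s)^{r+1}+(1-s)^{r+1},\qquad L_r(\rho)=\max_{0<s\le1}\Big\{1+\rho\log s-\frac{\log\beta(s)}{r+1}\Big\}.$$
The asymptotic form of (\ref{sp}) for $d=\delta n$ bounds the rate by $L_r(\delta/2)$. The same function appears in the Gilbert--Varshamov type bound $L_r(\delta)$ of \cite{TBF}.

\begin{theorem}\label{thmlist}
Fix $0<\rho\le\frac{r}{10(r+1)^2}$. For every binary LRC $\cC$ with locality $r$, some ball of radius $\rho n$ contains at least
$$|\cC|\,2^{-nL_r(\rho)-o(n)}$$
codewords. The term $o(n)$ does not depend on $\cC$.
\end{theorem}

\begin{proof}
We find a probability distribution that gives large mass to the ball about every codeword.

Take a chain $i_1,\dots,i_l$ with exactly $l$ terms. Let $H$ be the set of coordinates lying in at least two of its supports, and $F$ the set lying in none. Put $P_j=S_{i_j}\setminus H$ and $n_j=|P_j|$. The sets $H,F,P_1,\dots,P_l$ partition $[n]$, and so
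\begin{equation}\label{count}
|H|+|F|=\sum_{j=1}^l(r+1-n_j)\ge\sum_{j=1}^l|S_{i_j}\cap H|\ge2|H|.
\end{equation}
Let $0\le s\le s_0=\frac1{2(r+1)}$ and $\theta=\frac{1-s}{1+s}$. Form the soft checks with reliability $1$ on $H$ and reliability $\theta$ elsewhere, and let
$$Q_s=2^{-n}\prod_{j=1}^l(1+\sigma_{i_j}).$$
This is a distribution by Lemma \ref{lemsoft}(c). There is no noise on $H$, so for $x\in\cC$ the variables $\sigma_{i_j}(xZ)$ are independent. Lemma \ref{lemsoft}(b) gives
\begin{equation}\label{partition}
G(s):=\sum_{y:\ y|_H=x|_H}s^{d(x,y)}Q_s(y)=2^{-n}(1+s)^{n-|H|}\prod_{j=1}^l(1+\theta^{n_j}).
\end{equation}

{\bf Step 1: a lower bound on $G(s)$.}
We have $2s\le\ln(1/\theta)\le2s/(1-s^2)$. Hence $\theta^{r+1}\ge e^{-16/15}>\frac13$. The function $t\mapsto\ln(1+\theta^t)$ is convex, and its derivative at $t=r+1$ is at most $-s/2$. By (\ref{count}),
$$\sum_{j=1}^l\ln(1+\theta^{n_j})\ge l\ln(1+\theta^{r+1})+s|H|.$$
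Since $s\ge\ln(1+s)$, it follows that
\begin{equation}\label{lower}
G(s)\ge2^{-n}(1+s)^n(1+\theta^{r+1})^l=2^{-n}\beta(s)^l.
\end{equation}

{\bf Step 2: the choice of $s$.}
Choose $y$ with probability proportional to its term in (\ref{partition}), and let $M_x(s)=\E\,d(x,y)$. The restrictions of $y$ to the sets $P_j$ and to the single coordinates of $F$ are independent.A coordinate of $F$ differs from $x$ with probability $s/(1+s)\ge4s/5$. Because $1+\sigma_{i_j}\le2$, the probability that $y$ agrees with $x$ on $P_j$ is at most
$$\frac{2}{(1+s)^{n_j}(1+\theta^{n_j})}\le\frac1{1+\binom{n_j}2s^2}\le1-\frac45\binom{n_j}2s^2.$$
From (\ref{count}) we have $|F|\ge\frac12\sum_j(r+1-n_j)$. Therefore
$$M_x(s_0)\ge\sum_{j=1}^l\Big(\frac25(r+1-n_j)s_0+\frac45\binom{n_j}2s_0^2\Big)\ge\frac45\,l\binom{r+1}2s_0^2=\frac{rn}{10(r+1)^2}\ge\rho n.$$
The second inequality uses $\binom{r+1}2-\binom{n_j}2\le r(r+1-n_j)$ and $rs_0\le\frac12$.

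Also $M_x(0)=0$. The function $M_x$ is a sum of $O(n)$ rational functions without poles on $[0,s_0]$, taken from a finite list depending only on $r$. Its Lipschitz constant is thus $O(n)$. Hence some $s\in\{s_0/n,2s_0/n,\dots,s_0\}$ satisfies $M_x(s)=\rho n-n^{2/3}+O(1)$.

{\bf Step 3: averaging.}
For this $s$ the variance of $d(x,y)$ is $O(n)$. So for large $n$ we have $\rho n-2n^{2/3}\le d(x,y)\le\rho n$ with probability at least $\frac12$. By (\ref{lower}) and $s\ge s_0/n$,
$$Q_s\big(B(x,\rho n)\big)\ge\tfrac12\,G(s)\,s^{-\rho n+2n^{2/3}}\ge2^{-nL_r(\rho)-o(n)}.$$
Let $\bar Q$ be the average of $Q_s$ over the $n$ grid values. It does not depend on $x$, and it satisfies the same estimate for every $x\in\cC$. The theorem now follows from
$$\sum_y\bar Q(y)\,|\cC\cap B(y,\rho n)|=\sum_{x\in\cC}\bar Q\big(B(x,\rho n)\big).$$
\end{proof}

\begin{remark}
Suppose that $\cC$ has distance at least $\delta n$, where $\delta\le r/(5(r+1)^2)$. Letting $\rho$ increase to $\delta/2$ shows that its asymptotic rate is at most
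$$L_r(\delta/2)=\frac r{r+1}-\frac\delta4\log\frac1\delta+O(\delta).$$
For fixed $r$, the shortening bound of \cite{CM} gives only $\frac r{r+1}-O(\delta)$, whichever bound for ordinary codes is used in it. The reason is that the Gilbert--Varshamov curve lies above some line of finite slope through $(0,\frac r{r+1})$.
\end{remark}

For fixed distance, the block decomposition is enough.

\begin{theorem}\label{thmfixed}
Fix $r$ and $d$. For all sufficiently large $l$, every binary LRC of length $(r+1)l$ with locality $r$ and distance at least $d$ satisfies (\ref{sp}).
\end{theorem}

\begin{proof}
In a block $K$, the coordinates of the chain can be computed in order from the other coordinates. Thus $\cC|_K$ has at most $2^{|K|-m_K}$ words. With $b=b(\cC)$, Lemma \ref{lemblocks} shows that $\cC|_U$ has at most $2^{(r/(r+1)-c')b}$ words, where
$$c'=\frac1{r+1}\min\Big\{\frac1{2r+1},\,-\log(1-2^{-r})\Big\}>0.$$
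Let $a=l-b/(r+1)$ be the number of parity groups. The codewords with a given restriction to $U$ form a code of distance at least $d$ in a coset of $\cE^a$. Packing balls in this coset bounds their number by $2^{ra}/N_a$. Hence
$$|\cC|\le2^{rl-c'b}/N_a.$$
It remains to show that $N_l/N_a\le2^{c'b}$. The number $N_l$ is a polynomial in $l$ with positive leading coefficient. If $a\ge l/2$, then $\log(N_l/N_a)=O(b/l)$. If $a<l/2$, then $b>n/2$, while $\log(N_l/N_a)=O(\log l)$. In both cases the inequality holds for large $l$.
\end{proof}

\section{Optimal constructions with disjoint repair groups}\label{seccon}

We now match Theorems \ref{thmcap}, \ref{thmsecond} and \ref{thmlist} with linear codes. The arguments are standard \cite{Maz,PPV,ZP}, and we include them for completeness. Identify $\{\pm1\}$ with $\mathbb F_2$.

\begin{construction}\label{con}
Let $\cC\subseteq\cE^l$ be the binary linear code with parity check matrix
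$$\mathbf H=\begin{pmatrix}I_l\otimes\mathbf 1_{r+1}\\ \mathbf H_G\end{pmatrix},$$
where $\mathbf H_G$ is a uniformly random $u\times n$ matrix over $\mathbb F_2$. This code has disjoint repair groups and dimension at least $rl-u$.
\end{construction}

\begin{theorem}\label{thmcon}
For each of the following properties, Construction \ref{con} yields codes with that property.
\begin{enumerate}
\item On a given BMS channel, the rate tends to $C_r$ and the error probability tends to zero.
\item On ${\rm BSC}(p)$ with $0<p<\frac12$, the error probability is at most a given $\varepsilon\in(0,1)$, and
$$\log|\cC|\ge nC_r-z_\varepsilon\sqrt{nV_r}-O(\log n).$$
\item For given $0<\rho<\frac12$ and $\eta>0$, the rate is at least $L_r(\rho)-\eta-1/n$, and every ball of radius $\rho n$ contains at most $2^{\lfloor1/\eta\rfloor}$ codewords.
\end{enumerate}
\end{theorem}

\begin{proof}
Given the reliabilities $\theta$, a uniform input from $\cE^l$ has output distribution $Q(y)=2^{-n}\prod_K(1+\theta_Ky_K)$, where $K$ runs over the repair groups. Put $\iota(x,y)=\log(W(y\mid x)/Q(y))$. Since $\sum_{x\in\cE^l}2^{\iota(x,y)}=2^{rl}$, at most $2^{rl-\tau}$ words of $\cE^l$ have $\iota(x,y)>\tau$.

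Decode to the unique codeword with $\iota(x,y)>\tau$, if there is one. By symmetry we may assume that the zero codeword was sent. Every other word of $\cE^l$ belongs to $\cC$ with probability $2^{-u}$. Taking $u=\lceil rl-\tau+\log n\rceil$, we obtain a code of dimension at least $\tau-\log n-1$ and error probability at most $\Pr[\iota\le\tau]+1/n$.

For the transmitted word, $\iota$ is a sum of $l$ independent identically distributed variables of mean $(r+1)C_r$. On ${\rm BSC}(p)$ these are copies of $J$. The law of large numbers now gives rate at least $C_r-o(1)$ with vanishing error, and with Theorem \ref{thmcap} this proves 1). The Berry--Esseen theorem proves 2).

For 3), the sum of $s^{d(x,y)}$ over $x\in\cE$ is at most $\beta(s)/2$ for every $y$ and $0<s\le1$. So every ball of radius $\rho n$ contains at most $N=2^{rl-nL_r(\rho)}$ words of $\cE^l$. Take $u=\lceil\log N+\eta n\rceil$ and $t=\lfloor1/\eta\rfloor+1$. The probability that some ball contains $t$ linearly independent codewords is at most
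$$2^nN^t2^{-ut}\le2^{n(1-\eta t)}<1.$$
Outside this event, every ball contains at most $2^{t-1}$ codewords.
\end{proof}

\begin{corollary}\label{corstruct}
Binary LRCs with locality $r$ have capacity $C_r$ on every BMS channel, and list-decoding capacity $L_r(\rho)$ for $0<\rho\le r/(10(r+1)^2)$. On ${\rm BSC}(p)$ with $0<p<\frac12$, a largest such code with error probability at most $\varepsilon\in(0,1)$ satisfies
$$\log|\cC|=nC_r-z_\varepsilon\sqrt{nV_r}+O(\log n),$$
and all but $O(\log n)$ of its coordinates lie in disjoint parity groups of size $r+1$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thmcon} with Theorems \ref{thmcap}, \ref{thmsecond} and \ref{thmlist}. For a largest code, the two second-order estimates force $c\,b(\cC)=O(\log n)$.
\end{proof}

\begin{example}
The channel ${\rm BSC}(0.11)$ has Shannon capacity $0.500$ to three decimal places. Its capacity with locality $r$ is as follows.
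\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & $1$ & $2$ & $3$ & $4$\\\hline
upper bound in (\ref{maz}) & $0.375$ & $0.458$ & $0.484$ & $0.494$\\\hline
capacity $C_r$ & $0.357$ & $0.444$ & $0.475$ & $0.488$\\\hline
\end{tabular}
\end{center}
\end{example}

\section{Discussions and concluding remarks}\label{secend}

For random errors on a symmetric binary channel, the cost of locality is exactly the term $\gamma/(r+1)$ in (\ref{cr}), and linear codes with disjoint repair groups are optimal. For worst-case errors our results are less complete, and we close with three problems.

The first is to decide whether Theorem \ref{thmlist} holds for all $\rho<\frac12$. Our proof puts no errors on shared coordinates. Step 1 pays for this only while $\theta^{r+1}$ is not too small.

The second concerns larger alphabets. The proof of Lemma \ref{lemsoft}(a) is specific to the binary cube, and we do not know the capacity of general LRCs on the $q$-ary symmetric channel.

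The third is the construction problem of \cite{MG}. Yekhanin \cite{Yek} recently constructed, for every fixed alphabet size $q$ and distance $D\ge4$, nonlinear codes of length $l$ and size at least $q^l/l^{D-3+o(1)}$. Take $q=2^r$ and $D\in\{4,5\}$, and concatenate with $\cE$. This shows that Theorem \ref{thmfixed} is tight up to a factor $n^{o(1)}$ for $5\le d\le10$ and every $r$. We do not know whether the same is true for all $d$.

\begin{thebibliography}{99}
\bibitem{ABHMT} A. Agarwal, A. Barg, S. Hu, A. Mazumdar and I. Tamo, ``Combinatorial alphabet-dependent bounds for locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, 2018.
\bibitem{CM} V. R. Cadambe and A. Mazumdar, ``Bounds on the size of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{Gal} R. G. Gallager, \emph{Low-Density Parity-Check Codes}. MIT Press, 1963.
\bibitem{GHSY} P. Gopalan, C. Huang, H. Simitci and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
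\bibitem{GC} S. Goparaju and R. Calderbank, ``Binary cyclic codes that are locally repairable,'' in \emph{Proc. IEEE ISIT}, 2014.
\bibitem{MG} J. Ma and G. Ge, ``Optimal binary linear locally repairable codes with disjoint repair groups,'' arXiv:1711.07138, 2017.
\bibitem{Maz} A. Mazumdar, ``Capacity of locally recoverable codes,'' in \emph{Proc. IEEE Information Theory Workshop}, 2018.
\bibitem{MCW} A. Mazumdar, V. Chandar and G. W. Wornell, ``Update-efficiency and local repairability limits for capacity approaching codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 32, 2014.
\bibitem{McD} C. McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}. Cambridge Univ. Press, 1989.
\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge Univ. Press, 2014.
\bibitem{PPV} Y. Polyanskiy, H. V. Poor and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, 2010.
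\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}. Cambridge Univ. Press, 2008.
\bibitem{Roth} R. M. Roth, ``Asymptotic bounds on the rate of locally repairable codes,'' arXiv:2010.14492, 2020.
\bibitem{TBF} I. Tamo, A. Barg and A. Frolov, ``Bounds on the parameters of locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{WZL} A. Wang, Z. Zhang and D. Lin, ``Bounds and constructions for linear locally repairable codes over binary fields,'' arXiv:1701.05989, 2017.
\bibitem{Yek} S. Yekhanin, ``Nonlinear fixed-distance codes via real lifts of moment configurations,'' arXiv:2610.19960, 2026.
\bibitem{ZP} V. V. Zyablov and M. S. Pinsker, ``List concatenated decoding,'' \emph{Problemy Peredachi Informatsii}, vol. 17, no. 4, 1981.
\end{thebibliography}

\end{document}
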